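\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\title{The stiffest composites of two solids and void having a given thermal expansion: a complete answer to when the Gibiansky--Torquato bound is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A composite of two isotropic solids and void can have any coefficient of thermal expansion, but extreme values cost stiffness. In 1997 Gibiansky and Torquato bounded the effective bulk modulus in terms of the effective thermal expansion, and numerical designs in two and three dimensions have since suggested that their bound is optimal. Here we decide the question in both dimensions, for all moduli and volume fractions. If the two solids have the same shear modulus, the bound describes exactly the set of attainable pairs. Otherwise it is optimal precisely outside an explicit bounded set of expansion coefficients, and on that set it can be strictly improved. In particular we obtain the largest possible bulk modulus at zero or negative expansion whenever the solid that is stiffer in shear has the smaller positive expansion coefficient. We also treat three-dimensional composites of three solids. For these the bounds generically form an ellipse, and we show that at most five of its points are attainable.
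\end{abstract}

\section{Introduction}

Take two isotropic elastic solids, both of which expand when heated, and build from them a periodic structure containing pores. Lakes \cite{Lakes} and Sigmund and Torquato \cite{ST} found that the structure as a whole can contract on heating, keep its size, or expand far more than either solid. The pores are essential: with the two solids alone, Levin's formula \cite{Levin} confines the expansion of an isotropic composite between those of its constituents. The price of these effects is a loss of stiffness. How stiff can a composite with a prescribed expansion be?

Let the dimension $d$ be $2$ or $3$. Solid $j=1,2$ has bulk modulus $\kappa_j>0$, shear modulus $\mu_j>0$ and linear expansion coefficient $\alpha_j$. We assume $\alpha_1\ne\alpha_2$ and label the solids so that $\mu_1\ge\mu_2$. The compliance tensor $S_j$ is given by
\begin{equation}
\sigma:S_j\sigma=\frac{p^2}{\kappa_j}+\frac{|\sigma'|^2}{2\mu_j},\qquad p=\frac{\tr\sigma}{d},\quad \sigma'=\sigma-pI .
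\end{equation}
The void is phase $0$. Phase $j$ has indicator function $\chi_j$ and volume fraction $f_j>0$, and $\av{\cdot}$ denotes the average over the unit cube of periodicity. Call a symmetric, periodic, square integrable field $\sigma$ \emph{admissible} if it is divergence free, vanishes in the void and has average $I$. The effective bulk modulus and expansion coefficient are
\begin{equation}\label{eff}
\frac1{\kappa_*}=\min_{\sigma\ \rm admissible}\av{\sigma:S\sigma},\qquad
\alpha_*=\alpha_1\av{\chi_1p}+\alpha_2\av{\chi_2p},
\end{equation}
where in the second formula, which is Levin's reciprocity relation, $p$ belongs to the minimizer. These are the usual constants when the composite is isotropic or has cubic (for $d=2$, square) symmetry, but we impose no symmetry. A pair $(\kappa_*,\alpha_*)$ with $\kappa_*>0$ is \emph{attainable} if it is a limit of such pairs along composites whose volume fractions tend to $f_0,f_1,f_2$. It is convenient to replace $\alpha_*$ by
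\begin{equation}
s=\frac{\alpha_*-\alpha_1}{\alpha_2-\alpha_1}=\av{\chi_2p},
\end{equation}
the share of a hydrostatic load that is carried by solid 2.

Improving on Schapery \cite{Schapery} and on Rosen and Hashin \cite{RH}, Gibiansky and Torquato \cite{GT} obtained bounds which for two solids and void can be written as
\begin{equation}\label{GT}
\frac1{\kappa_*}\ge B(s)\equiv\Big(\frac1{\kappa_1}+\frac1y\Big)\frac{(1-s)^2}{f_1}
+\Big(\frac1{\kappa_2}+\frac1y\Big)\frac{s^2}{f_2}-\frac1y,
\qquad y=\frac{2(d-1)}{d}\mu_1 .
\end{equation}
Minimizing over $s$ gives the Hashin--Shtrikman bound \cite{HS}. Topology optimization has produced designs close to \eqref{GT} in two dimensions \cite{ST} and in three \cite{WT}, and this has been taken as evidence that the bound is optimal. To our knowledge it has been neither proved nor disproved. Analytical results exist for the single point where $B$ is least, which concerns the bulk modulus alone. Milton \cite{M81} and Gibiansky and Sigmund \cite{GS} gave conditions under which the multiphase Hashin--Shtrikman bound is attained, and Liu \cite{Liu} gave further constructions as well as restrictions.

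We determine exactly which points of the bound \eqref{GT} are attainable. When $s>f_2$ put
\begin{equation}\label{ttau}
t=f_2/s\in(0,1),\qquad \tau=d(t-f_2)/f_1,
\end{equation}
and consider whichever of the following inequalities applies:
\begin{equation}\label{crit}
\begin{aligned}
f_2&\le t^d &&\text{if }\tau\ge d-1,\\
f_0&\le(1-t)^d &&\text{if }\tau\le1,\\
f_2&\le t^3+3t^2(1-t)\frac{2-\tau}{3-\tau} &&\text{if }d=3\text{ and }1<\tau<2 .
\end{aligned}
\end{equation}
(For $d=2$ and $\tau=1$ the first two are equivalent.) We call $s$ \emph{exceptional} if $\mu_1>\mu_2$, $s>f_2$, and the applicable inequality fails. Our main result is that \eqref{GT} is optimal at $s$ if and only if $s$ is not exceptional. At every non-exceptional $s$ all smaller bulk moduli are attainable too.

The construction has two stages. First we find a laminated stress field that is in equilibrium and has energy $B(s)$. It is generally not the stress that the laminate would actually carry, since for instance it may put neighboring layers in tension and compression. We therefore insert thin walls that transmit this stress but slip in every way that does no work against it. Each layer then behaves as a pentamode material \cite{MC}, able to support only one stress. Such walls go back to Sigmund \cite{Sig} and to Milton, Briane and Harutyunyan \cite{MBH}, and Milton and Camar-Eddine \cite{MCE} used them to turn optimal energy bounds into optimal bounds on average fields. Here the ratios between the stresses in different layers must also be fixed, and we give a direct proof that they can be.

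We also ask what happens in three dimensions when the void is replaced by a third solid. The answer is then almost entirely negative: apart from degenerate cases, at most five points of the Gibiansky--Torquato bounds are attainable. Both theorems are stated in Section \ref{conc}.

\section{The consequences for the design of materials with extreme expansion}

Nothing in this section is needed for the proofs. Its purpose is to show what the result says in the situations met in practice.

The stiffer of two solids usually expands less, so suppose $0<\alpha_1<\alpha_2$. Zero and negative expansions then correspond to $s<0$, and such values are never exceptional. Thus for all moduli and all volume fractions, the supremum of the bulk modulus among composites that keep their size on heating is exactly
\begin{equation}
\kappa_*=1\Big/B\Big(\frac{-\alpha_1}{\alpha_2-\alpha_1}\Big).
\end{equation}
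This gives a sharp benchmark for low expansion lattices such as those of Steeves et al.\ \cite{Steeves}. As an example, let both solids have Young's modulus $1$ and Poisson's ratio $0.3$, with $\alpha_2=10\alpha_1$ and $f_1=f_2=1/4$. The best bulk modulus at zero expansion is $0.0576$ in plane stress and $0.0727$ in three dimensions.

We will see that exceptional values always lie in the interval
\begin{equation}\label{window}
f_2^{\,1-1/d}<s<\frac{f_2}{1-f_0^{1/d}} .
\end{equation}
So the bound is optimal for all sufficiently large expansions of either sign. For $d=2$ and $\mu_1>\mu_2$ every point of \eqref{window} is exceptional. With the volume fractions of the example, the planar bound ceases to be optimal for $1/2<s<0.853\ldots$ as soon as the shear moduli differ. In that range no refinement of a numerical design can close the gap to \eqref{GT}.

\section{Establishing that the bound is attained}\label{att}

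We begin by deriving \eqref{GT} with its remainder, using the translation of Tartar \cite{Tartar} and of Francfort and Murat \cite{FM}. For a symmetric matrix $D$ write
\begin{equation}
\Sigma(D)=\frac{(\tr D)I-D}{d-1}.
\end{equation}
This linear map is invertible, preserves the trace and fixes $I$. Given an admissible $\sigma$, let $\phi$ be periodic with $\Delta\phi=d(p-1)$, and put $\sigma[p]=\Sigma(I+\nabla\nabla\phi)$. At a nonzero frequency with direction $n$ we have $\hat\sigma n=0$, and the Fourier coefficient of $\sigma[p]$ is the orthogonal projection of $\hat\sigma$ onto $I-n\otimes n$. Hence
\[
\av{|\sigma'|^2}=\frac d{d-1}\big(\av{p^2}-1\big)+\av{|\sigma-\sigma[p]|^2}.
\]
With $s=\av{\chi_2p}$, the averages of $p$ over the two solids are $p_1=(1-s)/f_1$ and $p_2=s/f_2$, and we obtain
\begin{equation}\label{rem}
\begin{split}
\av{\sigma:S\sigma}=B(s)&+\sum_{j=1}^2\Big(\frac1{\kappa_j}+\frac1y\Big)\av{\chi_j(p-p_j)^2}\\
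&+\Big(\frac1{2\mu_2}-\frac1{2\mu_1}\Big)\av{\chi_2|\sigma'|^2}
+\frac{\av{|\sigma-\sigma[p]|^2}}{2\mu_1}.
\end{split}
\end{equation}
This proves \eqref{GT}.

By a \emph{stress laminate} we mean a finite binary tree with a symmetric matrix at each node, such that each node with children $A,B$ satisfies
\[
\sigma=\theta\sigma_A+(1-\theta)\sigma_B,\qquad (\sigma_A-\sigma_B)n=0,
\]
for some $\theta\in(0,1)$ and unit vector $n$. Each leaf is assigned to a phase, and void leaves have zero stress. The weight of a leaf is the product of the proportions leading to it. Weighted sums over the leaves define the volume fractions $g_0,g_1,g_2$ of the laminate, its energy $w$, and its share $s$, which is the weighted sum of $p$ over the leaves of phase 2. Since $\sigma_A=\sigma_B$ is allowed, laminates with the same root can be combined in any proportion.

The next lemma says that the compatibility of strains may be ignored.

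\begin{lemma}\label{lock}
Given a stress laminate with root $I$, there is a sequence of periodic composites with cubic (or square) symmetry and connected solid part, along which the volume fractions tend to $g_0,g_1,g_2$, while $1/\kappa_*\to w$ and $\av{\chi_2p}\to s$.
\end{lemma}

We postpone its proof and first find the laminates. We use \emph{diagonal laminates}, in which the nodes are $\Sigma(D)$ with $D$ diagonal and each split changes a single entry $D_{ii}$. Such a split has normal $e_i$, and we describe these laminates by their matrices $D$. The function $(\tr D)^2-|D|^2$ is affine in each entry. So if the root is $I$, the leaf average of $|\sigma'|^2$ equals $d/(d-1)$ times that of $p^2-1$. Consequently a diagonal laminate with root $I$ and fractions $f_j$ has energy exactly $B(s)$ provided that
\begin{equation}\label{opt}
\tr D=dp_j\ \text{ in solid }j,\qquad\text{and}\qquad D=p_2I\ \text{ in solid 2 unless }\mu_1=\mu_2 .
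\end{equation}

The basic operation is \emph{coating}. Suppose the nonzero entries of the diagonal matrix $D-D^c$ all have one sign, and that $\tau-\tr D$ has that sign or vanishes. Then $D$ is the root of a diagonal laminate each of whose leaves either equals the core $D^c$ or has trace $\tau$. If $\tr D=\tau$ there is nothing to do. Otherwise take an index with $D_{ii}\ne D^c_{ii}$, and split that entry into the value $D^c_{ii}$ and the value that makes the trace $\tau$. These lie on opposite sides of $D_{ii}$. The first child again satisfies the hypothesis, and we repeat the step on it.

Suppose first that $\mu_1=\mu_2$. Obtain $I$ by coating the core $0$ with trace $d/(f_1+f_2)$. Then split the first entry of each solid leaf, in the proportions $f_1:f_2$, so as to get the traces $dp_1$ and $dp_2$. This gives \eqref{opt} for every $s$.

Next let $\mu_1>\mu_2$ and $s\le f_2$, so that $p_2\le1<p_1$. We can obtain $I$ by coating either the core $0$ or the core $p_2I$ with solid 1 at trace $dp_1$. The fractions of these two laminates are the endpoints of the segment
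\[
g_j\ge0,\qquad g_0+g_1+g_2=1,\qquad g_1p_1+g_2p_2=1 .
\]
The segment contains $(f_0,f_1,f_2)$, so a combination of the two has the required fractions. This is the laminate form of the construction in \cite{M81}.

Finally let $\mu_1>\mu_2$ and $s>f_2$. Divide all matrices by $p_2$. In the notation \eqref{ttau} we need the root $tI$, with $D=0$ in the void, $D=I$ in solid 2, and $\tr D=\tau$ in solid 1. The fractions of any such laminate satisfy
\begin{equation}\label{frac}
g_2=t-g_1\tau/d,\qquad g_0=1-t-g_1(1-\tau/d),
\end{equation}
and so do the $f_j$. Coating the core $0$ if $\tau\ge dt$, or the core $I$ if $\tau\le dt$, gives the largest $g_1$ for which \eqref{frac} is nonnegative. It is therefore enough to find a second laminate with $g_1\le f_1$.

For this we extend the construction of \cite{GS}. Split each entry of $tI$ in turn into $0$ and $1$. The vertices $0$ and $I$ get the weights $(1-t)^d$ and $t^d$. A vertex with $k$ ones, $0<k<d$, is obtained by coating the core $0$ if $\tau\ge k$, and the core $I$ if $\tau\le k$. There are three cases.
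\begin{itemize}
\item If $\tau\ge d-1$, only the core $0$ is needed, and $g_2=t^d$.
\item If $\tau\le1$, only the core $I$ is needed, and $g_0=(1-t)^d$.
\item If $d=3$ and $1<\tau<2$, then
\begin{equation}\label{mid}
g_1=\frac{3t(1-t)^2}{\tau}+\frac{3t^2(1-t)}{3-\tau},\qquad
g_2=t^3+3t^2(1-t)\frac{2-\tau}{3-\tau}.
\end{equation}
\end{itemize}
By \eqref{frac}, in each case $g_1\le f_1$ is exactly the inequality \eqref{crit}.

So for every non-exceptional $s$ there is a stress laminate with fractions $f_j$, share $s$ and energy $B(s)$. Any larger energy can be had as well. Split a leaf $\sigma$ of solid 1 into equal parts $\sigma\pm h\,e_1\otimes e_1$. This leaves the fractions and $s$ unchanged and raises the energy by a positive multiple of $h^2$. By Lemma \ref{lock}, all pairs with $1/\kappa_*\ge B(s)$ are attainable.

\begin{proof}[Proof of Lemma \ref{lock}]
Write $a\odot n=(a\otimes n+n\otimes a)/2$.

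\emph{Step 1: making the splits transmit force.} Add $\lambda I$ to every node, with $\lambda>0$ small and such that all nodes become invertible. The former void leaves now carry $\lambda I$. Replace each by the laminate that coats the core $0$ with solid 1 at trace $d$, taking the indices in the order $1,\dots,d$. Its solid leaves have bounded nonzero stress and total weight $\lambda$. Its $i$th split transmits the traction $\lambda(d-i)e_i/(d-1)$, which is nonzero for $i<d$, and its last split has a void child. Divide all stresses by $1+\lambda$. As $\lambda\to0$ the fractions, energy and share tend to the original ones. We may therefore assume that every solid leaf has nonzero stress, and that each split either has $\sigma n\ne0$ or has a void leaf as a child.

\emph{Step 2: assigning strains.} For a node $v$ let $w_v$ be the mean energy of the leaves below it. We assign strains so that $\sigma_v:\epsilon_v=w_v$ at every node, starting from $\epsilon=(w/d)I$ at the root. At a split put
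\[
\epsilon_A=\epsilon_v+(1-\theta)\,a\odot n,\qquad \epsilon_B=\epsilon_v-\theta\,a\odot n .
\]
If $\sigma_vn\neq0$ we can choose $a$ so that $\sigma_A:\epsilon_A=w_A$, because $\sigma_A:(a\odot n)=a\cdot\sigma_vn$. If $A$ is a void leaf, this equality holds with $a=0$. In either case $\sigma_B:\epsilon_B=w_B$ follows from
\[
\theta\,\sigma_A:\epsilon_A+(1-\theta)\,\sigma_B:\epsilon_B=\sigma_v:\epsilon_v .
\]
Thus at each leaf $(\sigma,\epsilon)$ of solid $j$, the matrix $\epsilon-S_j\sigma$ is orthogonal to $\sigma$.

\emph{Step 3: inserting walls.} For $\sigma\ne0$, the matrices $a\odot n$ with $n\cdot\sigma n\ne0$ and $a\cdot\sigma n=0$ span $\sigma^\perp$. Indeed, if a symmetric $X$ is orthogonal to all of them, then by continuity $Xn$ and $\sigma n$ are linearly dependent for every $n$. In an eigenbasis of $\sigma$ with $\sigma_1\ne0$ this reads $(Xn)_i\sigma_1n_1=(Xn)_1\sigma_in_i$. Taking $n=e_1$ gives $X_{i1}=0$ for $i\ne1$, and then $X=(X_{11}/\sigma_1)\sigma$.

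Write $\epsilon-S_j\sigma$ as a finite sum of such matrices, and let $a\odot n\neq0$ be one term. Put
\[
\omega=\frac{\sigma n\otimes\sigma n}{n\cdot\sigma n},\qquad \epsilon^\flat=\epsilon-a\odot n,
\]
so that $\omega n=\sigma n$ and $\omega a=0$. For small $\eta>0$ replace the leaf by the four leaves
\begin{equation}
(\sigma,\epsilon^\flat),\qquad (3\sigma-2\omega,\epsilon^\flat),\qquad
(2\omega,\epsilon^\flat),\qquad (0,\epsilon^\flat+\eta^{-1}a\odot n),
\end{equation}
with relative weights $1-3\eta,\eta,\eta,\eta$. The first three are solid $j$, the last is void, and their mean is $(\sigma,\epsilon)$. The last two are compatible, in both stress and strain, across the normal $a/|a|$. Their mean and the first two are mutually compatible across the normal $n$. Repeat this on the first leaf for the remaining terms of the sum, until it becomes $(\sigma,S_j\sigma)$.

After doing this at all solid leaves, the constitutive law holds exactly except on solid leaves of total weight $O(\eta)$. On those, stress and strain are bounded independently of $\eta$. The fractions, energy and share have changed by $O(\eta)$.

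\emph{Step 4: passing to a periodic geometry.} Fix $\eta$. Consider a split with normal $n$ and jumps $J=\sigma_A-\sigma_B$ and $a\odot n=\epsilon_A-\epsilon_B$, and an open set $U$ on which the fields have the constant values of the parent. As $Jn=0$, the symmetric matrix
\[
P(\xi)=(\xi\cdot n)^2J-2(\xi\cdot n)\,(J\xi)\odot n+(\xi\cdot J\xi)\,n\otimes n
\]
satisfies $P(\xi)\xi=0$ and $P(n)=J$. Let $H$ be smooth and $1$-periodic, with $H''$ taking values in $[-\theta,1-\theta]$, equal to $1-\theta$ on an interval of length nearly $\theta$, and equal to $-\theta$ on an interval of length nearly $1-\theta$. Let $\zeta\in C_c^\infty(U)$, $0\le\zeta\le1$, equal $1$ on nearly all of $U$. Add to the stress and to the displacement, respectively,
\[
N^{-2}P(\nabla)\big[\zeta H(Nn\cdot x)\big]\qquad\text{and}\qquad N^{-1}\zeta H'(Nn\cdot x)\,a .
\]
The stress remains divergence free and keeps its average. For large $N$ the fields equal those of the two children on open sets filling nearly the proportions $\theta$ and $1-\theta$ of $U$. Elsewhere they are bounded by a constant depending only on the laminate.

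Carry this out down the tree, starting in $\{0<x_d<\dots<x_1<1/2\}$. Extend by the symmetries of the cube, which preserve the root fields, and then periodically. Nearly fill the sets belonging to void leaves, and those belonging to leaves of solid 2, with finitely many disjoint closed balls per cell, chosen symmetrically. Make these balls pores and inclusions of solid 2, respectively, and let everything else be solid 1. We obtain a composite with an admissible stress $\sigma$ and a compatible strain $\epsilon$. Because the exceptional sets in this step can be made arbitrarily small at fixed $\eta$, the fractions, energy and share of $\sigma$ are within $O(\eta)$ of those prescribed, and
\[
\av{(1-\chi_0)|S\sigma-\epsilon|^2}=O(\eta).
\]

\emph{Step 5: comparing with the true stress.} We use the argument of Prager and Synge \cite{PS}. Let $\tilde\sigma$ be the minimizer in \eqref{eff}. The field $\sigma-\tilde\sigma$ is divergence free, has zero average and vanishes in the pores. It is thus orthogonal both to $\epsilon$ and to $S\tilde\sigma$, whence
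\[
\av{(\sigma-\tilde\sigma):S(\sigma-\tilde\sigma)}=\av{(1-\chi_0)(\sigma-\tilde\sigma):(S\sigma-\epsilon)}.
\]
So $\|\sigma-\tilde\sigma\|_{L^2}=O(\eta^{1/2})$, and letting $\eta\to0$ completes the proof.
\end{proof}

\section{Establishing that the bound is not attained at exceptional values}\label{nec}

Let $\mu_1>\mu_2$ and $s>f_2$, and suppose the pair with $1/\kappa_*=B(s)$ is attainable. We show that \eqref{crit} holds. The strategy of combining a maximum principle with null Lagrangians is that of Liu \cite{Liu}. The difficulty is that we have only a sequence of arbitrary measurable geometries, on which the optimality conditions hold approximately.

Along this sequence, indexed by $k$, all the remainder terms in \eqref{rem} tend to zero. Using the values $p_1,p_2$ of the $k$th composite, define
\[
D_k=(I+\nabla\nabla\phi_k)/p_2,\qquad \Delta\phi_k=d(p_1\chi_1+p_2\chi_2-1).
\]
The map $p\mapsto\sigma[p]$ is Lipschitz in $L^2$, so the true stress differs from $p_2\Sigma(D_k)$ by a field tending to zero in $L^2$. Therefore
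\begin{equation}\label{Dk}
\tr D_k=\tau_k\chi_1+d\chi_2,\qquad \av{D_k}=t_kI,\qquad
\chi_0D_k\to0,\qquad \chi_2(D_k-I)\to0,
\end{equation}
where the limits are in $L^2$, and $\tau_k\to\tau$, $t_k\to t$. By the Calder\'on--Zygmund inequality $D_k$ is bounded in $L^4$. Along a subsequence, the distribution of $D_k$ over solid 1 converges, with its moments up to order three, to a measure $\nu$ of mass $f_1$ on the plane $\tr D=\tau$. Since the determinant is a null Lagrangian,
\begin{equation}\label{null}
(t+\lambda)^d=f_0\lambda^d+f_2(1+\lambda)^d+\int\det(D+\lambda I)\,d\nu(D)
\qquad\text{for all real }\lambda .
\end{equation}

The next lemma replaces the maximum principle. Its proof rests on the positivity of solutions of adjoint elliptic equations, which Bauman, Marini and Nesi \cite{BMN} used to control the sign of Jacobians in composites.

\begin{lemma}\label{max}
For every symmetric $A$ with $0\le A\le I$, the support of $\nu$ lies in the half space
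\begin{equation}\label{half}
A:D\ge\min\{0,\ \tau-d+\tr A\}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $0<A<I$. Let $c$ be any number strictly below the right side of \eqref{half}, and put
\[
u=A:D_k-c,\qquad v=\tau-c-(I-A):D_k .
\]
As $D_k$ is a constant plus a Hessian,
\begin{equation}\label{uv}
(I-A):\nabla\nabla u+A:\nabla\nabla v=0 .
\end{equation}
Let $m(x)$ take the values
\[
\frac{\tau-c}{-c},\qquad 1,\qquad \frac{\tau-d+\tr A-c}{\tr A-c}
\]
in phases $0$, $1$ and $2$. All three are positive, by the choice of $c$ and because $0<\tr A<d$. Let $m_0$ be the least of them. By \eqref{Dk}, $r=v-mu$ tends to zero in $L^2$. This remains true if for each $k$ we replace $m$ by a sufficiently fine mollification, which still satisfies $m\ge m_0$.

If $M(x)$ is a smooth, periodic, positive definite matrix field, then $\partial_i\partial_j(M_{ij}\rho)=0$ has a smooth, strictly positive, periodic solution \cite[Chapter 3]{BLP}. Apply this to $M=I-A+mA$, and normalize $\rho$ so that $\av\rho=\av u=t_k\tr A-c>0$. The pair $(\rho,m\rho)$ also solves \eqref{uv}. Hence so does $(z,mz+r)$, where $z=u-\rho$ has zero average. At each nonzero frequency with direction $n$, the Fourier coefficient of $mz+r$ is therefore that of $z$ multiplied by the negative number $-n\cdot(I-A)n/(n\cdot An)$. It follows that $\av{z(mz+r)}\le0$, and so
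\[
m_0\|z\|_{L^2}\le\|r\|_{L^2}\to0 .
\]
Since $\rho>0$, the negative part of $u$ tends to zero in $L^2$. Thus $A:D\ge c$ on the support of $\nu$.
\end{proof}

If $\tau\ge d-1$, take $A=n\otimes n$ with $n$ any unit vector. The lemma gives $D\ge0$ on the support of $\nu$, and \eqref{null} with $\lambda=0$ gives $f_2\le t^d$. If $\tau\le1$, take $A=I-n\otimes n$. Then $D\le I$, and \eqref{null} with $\lambda=-1$ gives $f_0\le(1-t)^d$.

There remains the case $d=3$, $1<\tau<2$. Let $\mathcal K$ consist of the matrices with eigenvalues $(\tau,0,0)$ or $(1,1,\tau-2)$. On the plane $\tr D=\tau$, every nonconstant linear function is, up to a positive factor and an additive constant, of the form $A:D$ with $A$ having extreme eigenvalues $0$ and $1$. For such $A$ the right side of \eqref{half} is the minimum of $A:D$ over $\mathcal K$. So $\nu$ is supported in the convex hull of $\mathcal K$.

Put $I_2(D)=[(\tr D)^2-|D|^2]/2$ and
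\[
\Phi(D)=(2-\tau)I_2(D)+(2\tau-3)\det D .
\]
This vanishes on $\mathcal K$, and we claim it is nonnegative on the convex hull. For $\tau=3/2$ it is concave on the plane, which proves the claim. Otherwise, with $\lambda=(2-\tau)/(2\tau-3)$, we have on the plane
\[
\Phi(D)=(2\tau-3)\big[\det(D+\lambda I)-\lambda^2(\tau+\lambda)\big].
\]
If $\tau>3/2$ then $\lambda>2-\tau$, so $D+\lambda I$ is positive definite on $\mathcal K$. If $\tau<3/2$ then $-\lambda-\tau=2(\tau-1)^2/(3-2\tau)>0$, so it is negative definite on $\mathcal K$. In both cases the claim follows from the concavity of $\log\det$ on positive definite matrices.

Comparing coefficients in \eqref{null} gives $\int\det D\,d\nu=t^3-f_2$ and $\int I_2\,d\nu=3(t^2-f_2)$. Hence
\[
0\le\int\Phi\,d\nu=(3-\tau)(t^3-f_2)+3(2-\tau)t^2(1-t),
\]
which is the last inequality in \eqref{crit}. The set of attainable pairs is closed. So at an exceptional $s$, a whole neighborhood of the point on the bound is unattainable.

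We can now locate the exceptional values. The second laminate of Section \ref{att} always has $g_2\ge t^d$ and $g_0\ge(1-t)^d$. If $f_2\le t^d$ then $\tau>0$, and if $f_0\le(1-t)^d$ then $\tau<d$. In either case \eqref{frac} gives $g_1\le f_1$. So both inequalities fail at an exceptional value, which is \eqref{window}. For $d=2$ and $\mu_1>\mu_2$ the converse is immediate from \eqref{crit}.

Moreover, when $\mu_1>\mu_2$ there are no exceptional values at all if and only if
\begin{equation}\label{none}
f_j^{1/d}\le f_j+\frac{d-1}{d}f_1\qquad\text{for }j=0\text{ and }j=2 .
\end{equation}
Indeed, \eqref{none} is \eqref{crit} at $\tau=1$ and at $\tau=d-1$. By monotonicity in $t$ it implies \eqref{crit} for $\tau\le1$ and for $\tau\ge d-1$. In the middle range, \eqref{mid} turns the condition $g_1\le f_1$ into
\[
\frac{t(1-t)^2}{t-f_2}+\frac{t^2(1-t)}{1-t-f_0}\le1 .
\]
The first term equals $(1-t)^2+f_2(1-t)^2/(t-f_2)$ and so is convex in $t$, as is the second by symmetry. The inequality therefore holds throughout the range once it holds at the two ends.

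\section{Composites in which the third phase is also a solid}\label{solid}

Now let $d=3$, and let phases $j=1,2,3$ all have positive moduli. Denote the largest and smallest shear moduli by $\mu^+$ and $\mu^-$. We assume that $\mu^+>\mu^-$ and that the three points $(1/\kappa_j,\alpha_j)$ are not collinear. For a mean dilation $e$ and a temperature rise $T$, the effective constants are defined by the quadratic form
\begin{equation}
E(e,T)=\min_\epsilon\av{\kappa(\tr\epsilon-3\alpha T)^2+2\mu|\epsilon'|^2}
=\kappa_*(e-3\alpha_*T)^2+\gamma_*T^2,
\end{equation}
the minimum being over compatible periodic strains with average $eI/3$. Introduce also
\begin{equation}
Q^\pm(e,T)=\min_{\sum f_jb_j=0}\ \sum_{j=1}^3f_j\Big[\kappa_j(e+b_j-3\alpha_jT)^2+\tfrac43\mu^\pm b_j^2\Big].
\end{equation}
The minimizers $b^\pm$ are linear in $(e,T)$. They vanish only if $\kappa_j(e-3\alpha_jT)$ is independent of $j$, which by non-collinearity forces $e=T=0$. So they range over the whole plane $\sum f_jb_j=0$. In particular each $b_j^\pm$ is a nonzero linear function, and $Q^+-Q^-$ is positive definite.

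Let $\phi^\pm$ be periodic with $\Delta\phi^\pm=\sum_jb_j^\pm\chi_j$. The trial strain $eI/3+\nabla\nabla\phi^+$ gives
\begin{equation}\label{up}
E\le Q^+-2\sum_j(\mu^+-\mu_j)\av{\chi_j|(\nabla\nabla\phi^+)'|^2}.
\end{equation}
Write the true strain as $\epsilon=eI/3+\nabla\nabla\psi+\epsilon^\circ$, where $\epsilon^\circ$ is the strain of a divergence free periodic displacement. Then $\av{|\epsilon'|^2}=\frac23\av{(\Delta\psi)^2}+\av{|\epsilon^\circ|^2}$, and so
\begin{equation}\label{low}
E=Q^-+\sum_j\big(\kappa_j+\tfrac43\mu^-\big)\av{\chi_j(\Delta\psi-b_j^-)^2}
+2\mu^-\av{|\epsilon^\circ|^2}+2\sum_j(\mu_j-\mu^-)\av{\chi_j|\epsilon'|^2}.
\end{equation}

The Gibiansky--Torquato bounds result from eliminating $\gamma_*$ from $Q^-\le E\le Q^+$. Rescale $T$, and replace $e$ by a combination of $e$ and $T$, so that $Q^+-Q^-$ becomes the identity matrix. Then $X=E-Q^-$ satisfies $0\le X\le I$, and eliminating $X_{22}$ leaves
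\[
X_{12}^2\le X_{11}(1-X_{11}).
\]
This is a filled ellipse in the $(\kappa_*,\kappa_*\alpha_*)$-plane. Its two points with $X_{11}=0$ or $1$ correspond to the Hashin--Shtrikman bounds. At any other boundary point, $X$ must be an orthogonal projection of rank one. There are then nonzero loadings $z^+$ and $z^-$, spanning its range and its kernel, with $E(z^\pm)=Q^\pm(z^\pm)$. Either loading determines the point.

Suppose a sequence of composites approaches such a point. Define $b^\pm$ and $\phi^\pm$ using the loading $z^\pm$. By \eqref{up}, $(\nabla\nabla\phi^+)'$ tends to zero in $L^2$ on each phase with $\mu_j<\mu^+$. By \eqref{low}, $(\nabla\nabla\phi^-)'$ does so on each phase with $\mu_j>\mu^-$. Every phase is of at least one of these kinds. Choosing the sign for each $j$ accordingly, we get three fields
\[
M_j=\nabla\nabla\phi^\pm-\tfrac13b_j^\pm I,\qquad j=1,2,3,
\]
which are bounded in $L^4$ and satisfy $\chi_jM_j\to0$ in $L^2$.

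Let $\mathcal D$ be the symmetric trilinear form with $\mathcal D(M,M,M)=\det M$. By H\"older's inequality on each phase, $\av{\mathcal D(M_1,M_2,M_3)}\to0$. But $\mathcal D$ is a null Lagrangian, so this average equals $-b_1^\pm b_2^\pm b_3^\pm/27$ with the chosen signs. One of the three factors must vanish in the limit. Each such condition fixes $z^+$ or $z^-$ up to a multiple, and hence fixes the point. Together with the two Hashin--Shtrikman points, this leaves at most five.

\section{Conclusion}\label{conc}

The results of Sections \ref{att}--\ref{solid} may be collected as follows.

\begin{theorem}
Let $d=2$ or $3$, and consider composites of void and two isotropic solids with $\mu_1\ge\mu_2$ and $\alpha_1\ne\alpha_2$, in positive volume fractions $f_0,f_1,f_2$. Put $s=(\alpha_*-\alpha_1)/(\alpha_2-\alpha_1)$, and let $B(s)$ be given by \eqref{GT}.
\begin{enumerate}
\item[(i)] If $s$ is not exceptional in the sense of \eqref{crit}, then $(\kappa_*,\alpha_*)$ is attainable if and only if $0<\kappa_*\le1/B(s)$. The approximating composites can be given cubic or square symmetry and a connected solid part. When $\mu_1=\mu_2$ this describes the entire attainable set.
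\item[(ii)] If $s$ is exceptional, there is a $\delta>0$ such that every attainable pair with this $\alpha_*$ satisfies $1/\kappa_*\ge B(s)+\delta$.
\item[(iii)] When $\mu_1>\mu_2$, the exceptional values lie in the interval \eqref{window}, and fill it if $d=2$. There are none if and only if \eqref{none} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}
Consider three-dimensional composites of three isotropic solids with positive moduli and positive volume fractions. Assume that the shear moduli are not all equal and that the points $(1/\kappa_j,\alpha_j)$ are not collinear. Then at most five points on the boundary of the Gibiansky--Torquato ellipse are attainable.
\end{theorem}

Nothing changes in the first theorem if isotropy is demanded. In a polycrystal made from one of our cubic composites, a hydrostatic stress and the thermal strain are both uniform. An isotropic polycrystal therefore has the same $\kappa_*$ and $\alpha_*$.

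The case of equal shear moduli extends to any number of solids. The identity \eqref{rem}, the laminate and Lemma \ref{lock} carry over, with $B$ replaced by the minimum of $\sum_jf_j(1/\kappa_j+1/y)p_j^2-1/y$ subject to $\sum_jf_jp_j=1$ and $\sum_jf_j\alpha_jp_j=\alpha_*$.

Two questions are left open. We have not found the optimal bound at exceptional values. Combining the laminates for two non-exceptional values shows that it lies no higher than the chord joining the corresponding points of the graph of $B$. We have also made no attempt to control the effective shear modulus, and our walls are designed to slip. It would be useful to know how much shear stiffness can be retained while staying on the bound.

\end{document}
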